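\documentclass{amsart}
\usepackage{microtype}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[breaklinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Rtor}{R^*_{\mathrm{torelli}}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Conf}{Conf}
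\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\holim}{holim}

\title[Tautological rings for even $n$]{Tautological rings\\of $\#^g S^n\times S^n$ for even $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Galatius, Grigoriev and Randal-Williams computed the tautological ring of $\#^g S^n\times S^n$ modulo nilpotents when $n$ is odd. We treat all even $n\geq4$ and all $g$. For homologically trivial bundles we show that every relation among the generalised Miller--Morita--Mumford classes follows from Poincar\'e duality and the family signature theorem. Modulo nilpotents, the tautological ring is therefore the coordinate ring of a moduli space of Frobenius algebras of dimension $2g+2$. Its Krull dimension grows linearly with $g$. For $n=2$ we show that the Krull dimension is $2g+2$.
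\end{abstract}

\maketitle

\section{Introduction}

Let $\pi:E\to B$ be a smooth oriented fibre bundle with closed fibre $M^{2n}$ and vertical tangent bundle $T_\pi$. Each monomial $c$ in $H^*(BSO(2n);\QQ)=\QQ[p_1,\ldots,p_{n-1},e]$ gives a \emph{generalised Miller--Morita--Mumford class}
\[\kappa_c=\pi_!(c(T_\pi))\in H^{|c|-2n}(B;\QQ).\]
The \emph{tautological ring} $R^*(M)$ is the polynomial ring on the symbols $\kappa_c$, modulo the relations which hold for all such bundles. Using only bundles with trivial monodromy on the homology of $M$ defines a quotient $\Rtor(M)$. If $M$ is simply-connected of dimension at least $6$, the two rings agree modulo their nilradicals $\sqrt0$ \cite[Proposition 5.2]{GGRW}.

Write $W_g=\#^gS^n\times S^n$. For $n$ odd, Galatius, Grigoriev and Randal-Williams \cite{GGRW}, building on \cite{Gr}, proved that $R^*(W_g)/\sqrt0$ is a polynomial ring, on $n-1$ generators once $g>1$. For $n$ even they obtained only a lower bound. Randal-Williams later showed that in the even case the ring is finitely generated \cite{RW18}, and that its Krull dimension is at least $n$ and is non-decreasing in $g$ \cite{RWstab}. In this paper we determine the ring modulo nilpotents for all even $n\geq 4$.

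From now on $n$ is even. A \emph{formal $W_g$-bundle} over a commutative $\QQ$-algebra $\Lambda$ consists of a commutative $\Lambda$-algebra $A$ which is free of rank $2g+2$, a $\Lambda$-linear map $\int:A\to\Lambda$ for which the pairing $\int xy$ is perfect, and elements $p_1,\ldots,p_{n-1}\in A$. Define $e\in A$ by $\int ex=\tr(x\cdot-:A\to A)$, and put $p_n=e^2$ and $p_i=0$ for $i>n$. We require that
\begin{enumerate}[(a)]
\item $p_i\in\Lambda\cdot1$ whenever $4i\leq n$,
\item $\int\cL_i(p_1,p_2,\ldots)=0$ for all $i\geq0$,
\end{enumerate}
where $\cL_0=1,\cL_1,\ldots$ are the Hirzebruch polynomials. A formal bundle has classes $\kappa_c=\int c\in\Lambda$. The formal bundles over $\CC$ equipped with an orthonormal basis of $A$ form an affine variety $Y_g$, on which $O_{2g+2}(\CC)$ acts.

\begin{theorem}\label{thm:main}
Let $n\geq4$ be even and $g\geq0$, and let $\Phi$ be a polynomial in the $\kappa_c$.
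\begin{enumerate}[(i)]
\item $\Phi=0$ in $\Rtor(W_g)$ if and only if $\Phi$ vanishes on every formal $W_g$-bundle.
\item $\Phi$ is nilpotent in $R^*(W_g)$ if and only if it vanishes on every formal $W_g$-bundle over $\CC$.
\item $(R^*(W_g)/\sqrt0)\otimes\CC\cong\CC[Y_g]^{O_{2g+2}(\CC)}$.
\end{enumerate}
\end{theorem}

Part (i) involves no quotient by nilpotents and holds in all degrees. For $g\leq1$ the group $O_{g,g}(\ZZ)$ is finite, so by transfer it describes $R^*(W_g)$ itself.

Two variants are also studied in \cite{GGRW}. The ring $R^*(W_g,\star)$ is defined using bundles with a section $s$, and has the further generators $s^*c(T_\pi)$. The ring $R^*(W_g,D^{2n})$ is defined using bundles with a framed section. A \emph{section} of a formal bundle is a $\Lambda$-algebra map $s:A\to\Lambda$, and we call it \emph{framed} if it kills $e$ and the $p_i$.

\begin{theorem}\label{thm:pointed}
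Parts (i) and (ii) of Theorem \ref{thm:main} hold for $(W_g,\star)$ using formal bundles with a section, and for $(W_g,D^{2n})$ using formal bundles with a framed section.
\end{theorem}

These rings are much larger than their counterparts for odd $n$. Put $r=\lfloor n/4\rfloor$ and $m=n-1-r$, and write $\Kdim$ for Krull dimension.

\begin{corollary}\label{cor:krull}
If $n\geq4$ is even then
\[n+(m+1)g\leq\Kdim R^*(W_g)\leq r+2^{m+1}(g+1),\]
and $\liminf_{g\to\infty}\frac1g\Kdim R^*(W_g)\geq2^m$.
\end{corollary}

For $n$ odd, $R^*(W_g,D^{2n})$ is finite-dimensional and $\kappa_q$ is nilpotent for every monomial $q$ in the Pontrjagin classes \cite{GGRW}. Both statements fail for even $n$.

\begin{corollary}\label{cor:disc}
If $n\geq4$ is even then $\Kdim R^*(W_g,D^{2n})\geq(m+1)g$. If also $n\geq6$ and $g\geq1$, then $\kappa_{p_{r+1}^2}$ is not nilpotent in this ring.
\end{corollary}

For $n=2$ we cannot determine the ring, but we find its dimension. For $S^2\times S^2$ this was known to be $3$ or $4$ \cite[Corollary 4.18]{RW18}.

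\begin{theorem}\label{thm:four}
$\Kdim R^*(\#^gS^2\times S^2)=2g+2$ for all $g\geq0$.
\end{theorem}

Poincar\'e duality and the signature theorem are familiar sources of relations \cite{GGRW,RW18,Be,Pr1}; the point of Theorem \ref{thm:main} is that there are no others. In a range of degrees growing with $g$ this is known from the computation of the stable cohomology of Torelli groups \cite{KRW1,KRW2,RWII}. To leave that range we map a graph complex to the de Rham complex of the classifying space, strictly compatibly with connected sums, and descend from large genus by multiple disjunction \cite{GK}.

The idea of combining embedding calculus with large-genus calculations is due to Weiss \cite{We} and was developed in \cite{Ku,KRW3}. Our graph complexes and integrals are variants of those of \cite{Ko,BC,CW,FNW,Pr2}. For $g=0$ our argument describes the diffeomorphisms of $D^{2n}$ by graphs. Such a description is anticipated in \cite{RWICM}, and we understand that results in this direction have been announced by Krannich, Kupers and Randal-Williams; we claim no priority for it.

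\section{Relations from Poincar\'e duality}\label{sec:formal}

Here we prove the easier direction of the theorems. The case $n=2$ is allowed. As in \cite[Lemma 5.1]{GGRW}, it makes no difference to the tautological rings whether base spaces are required to be manifolds.

\begin{lemma}\label{lem:realformal}
If $\pi:E\to B$ is a homologically trivial $W_g$-bundle over a connected base, then $H^{\mathrm{ev}}(E;\QQ)$, with $\int=\pi_!$ and $p_i=p_i(T_\pi)$, is a formal $W_g$-bundle over $H^{\mathrm{ev}}(B;\QQ)$, and $e=e(T_\pi)$.
\end{lemma}
\begin{proof}
We have $\pi_!(e(T_\pi)\pi^*x)=(2g+2)x$, so $\pi^*$ is injective and $H^n(W_g)$ survives the Serre spectral sequence. So does $H^{2n}(W_g)$, which is spanned by the Euler class. The Leray--Hirsch theorem gives freeness, and the pairing is perfect because it is so on a fibre. If $b_j,b^j$ are dual bases then the diagonal of $E\times_BE$ has class $\sum b_j\times b^j$, so $e(T_\pi)=\sum b_jb^j=e$. Condition (a) holds because $W_g$ is $(n-1)$-connected and stably parallelisable. Condition (b) is the family signature theorem \cite{At}, as the monodromy is trivial and $W_g$ has signature zero.
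\end{proof}

\begin{lemma}\label{lem:invariants}
The ring $\CC[Y_g]^{O_{2g+2}(\CC)}$ is generated by the $\kappa_c$.
\end{lemma}
\begin{proof}
The tensor $\int xyz$ and the vectors $1,p_1,\ldots,p_{n-1}$ embed $Y_g$ as a closed subvariety of a representation. By reductivity and the first fundamental theorem of invariant theory, the invariants are spanned by complete contractions of these tensors. The identities $\sum_j\int xb_j\cdot\int b^jy=\int xy$ and $\sum b_jb^j=e$ turn each such contraction into a product of $\kappa_c$'s.
\end{proof}

Now let $s:A\to\Lambda$ be a section of a formal bundle, and define $\nu\in A$ by $\int\nu x=s(x)$. As $\int1=0$ and $\int\nu=1$, the pairing is perfect on the span of $1$ and $\nu$. Let $H_A$ be the orthogonal complement of this span and $\sum a_i\otimes a^i\in H_A\otimes H_A$ be its copairing. Put
\[\bar e=\textstyle\sum a_ia^i,\qquad\bar p_i=p_i-s(p_i),\qquad e_V=-s(e).\]

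\begin{lemma}\label{lem:section}
With this notation:
\begin{enumerate}[(i)]
\item $\int xy=\sum\int xa_i\cdot\int a^iy+e_V\int x\cdot\int y$ for $x,y\in\ker s$,
\item $p_n=(\bar e+e_V)^2$, and $\int ex=\int(\bar e+e_V)x+2s(x)$ for $x\in A$,
\item $\int\bar p_i=0$ if $4i\leq2n$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\nu x=s(x)\nu$, so $s(e)=\int\nu e=\tr(\nu)=s(\nu)$. The copairing of $A$ is therefore
\[1\otimes\nu+\nu\otimes1+e_V\cdot1\otimes1+\textstyle\sum a_i\otimes a^i.\]
This gives (i), and also $e=\bar e+e_V+2\nu$. Part (ii) follows since $\nu\bar e=0$ and $\nu^2=-e_V\nu$. For (iii), the coefficient of $p_i$ in $\cL_i$ is non-zero, and by (a) a monomial in the $p_j$ of degree at most $2n$ has at most one non-scalar factor. So (b) gives $\int p_i=0$ by induction on $i$.
\end{proof}

\section{A graph complex}\label{sec:graphs}

We now build a differential graded algebra in which the relations of Lemma \ref{lem:section} are boundaries. Until Section \ref{sec:addenda} we assume $n\geq4$ and use real coefficients.

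\subsection{Definition}
Let $T\subset SO(2n)$ be the maximal torus, $V=\RR^{2n}$ its standard representation, and $S=H^*(BT)$. Let $H=H^n(W_g)$, with intersection form $\lambda$ and dual bases $a_i,a^i$. Let $P$ be the graded vector space with basis $\bar e$ of degree $2n$, and $\bar p_i$ of degree $4i$ for $n/4<i<n$.

Our graphs are finite, may be disconnected, and may have loops and multiple edges. Their edges are ordered and their vertices are labelled by monomials in $\Sym(H\oplus P)$. Let $\widetilde\cG$ be the $S$-module spanned by isomorphism classes of graphs, where labels are multilinear and permuting the edges acts by the sign. Under disjoint union it is a free graded-commutative $S$-algebra on the connected graphs. We write $[x]$ for a single vertex labelled by $x$, extended $S$-linearly.

The \emph{weight} of a vertex $v$ with label $x$ is $w(v)=n\val(v)+|x|-2n$. The weight of a graph is the sum of these, and its \emph{degree} is its weight minus its number of edges. On $S$, weight equals degree.

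For an edge $\varepsilon$ of $\Gamma$ put
\[\partial_\varepsilon\Gamma=\mathrm{contract}_\varepsilon\Gamma-\mathrm{cut}_\varepsilon\Gamma-e(V)\cdot\mathrm{delete}_\varepsilon\Gamma.\]
All three operations remove $\varepsilon$. Contraction also merges its ends and multiplies their labels, or multiplies the label by $\bar e+e(V)$ if $\varepsilon$ is a loop. Cutting multiplies the labels at the two ends by $a_i$ and $a^i$ and sums over $i$. On a loop, the net effect of $\partial_\varepsilon$ is thus to multiply the label by $\bar e-\sum a_ia^i$. Operations at different edges commute, so $\tilde d\Gamma=\sum_j(-1)^{j-1}\partial_{\varepsilon_j}\Gamma$ is a derivation with $\tilde d^2=0$. It preserves weight.

A \emph{bare} vertex is one labelled by $1$, and a \emph{leaf} is a vertex of valence one. A connected graph is \emph{small} if all its vertices have weight $\leq0$. Let $\rho$ be the $S$-algebra endomorphism of $\widetilde\cG$ with
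\[\rho[ab]=\lambda(a,b)\quad(a,b\in H),\qquad\rho[\bar e]=2g,\]
which kills all other small graphs and all graphs with a bare leaf, and fixes the remaining connected graphs. On its image put $d=\rho\tilde d$.

\begin{lemma}
$d^2=0$.
\end{lemma}
\begin{proof}
First, $\rho\tilde d\gamma=0$ if $\gamma$ is small. Indeed, only small components occur in $\tilde d\gamma$, so this is clear unless $\gamma$ has one edge and weight zero. Then $\gamma$ is either an edge between vertices labelled $a,b\in H$, giving $\lambda(a,b)-\sum\lambda(a,a_i)\lambda(a^i,b)=0$, or a loop at a bare vertex, giving $2g-\sum\lambda(a_i,a^i)=0$.

Let $\Gamma$ be a connected graph fixed by $\rho$, and write $\tilde d\Gamma=\Gamma_1+\Gamma_2$, where $\Gamma_2$ collects the terms with a bare leaf. By the first paragraph $d^2\Gamma=\rho\tilde d\Gamma_1=-\rho\tilde d\Gamma_2$. A bare leaf is created only by deleting one of the two edges at a bare bivalent vertex $v$. A term of $\tilde d\Gamma_2$ then survives $\rho$ only if it contracts the other edge at $v$. The result is $\Gamma$ with $v$ and both its edges removed, and exchanging the roles of the two edges gives the same term with the opposite sign.
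\end{proof}

For $q\in\QQ[p_1,\ldots,p_n]$, let $q^\sharp\in S\otimes\Sym(P)$ be given by the substitution
\[p_i\mapsto p_i(V)\ \ (4i\leq n),\qquad p_i\mapsto p_i(V)+\bar p_i\ \ (n/4<i<n),\qquad p_n\mapsto(\bar e+e(V))^2,\]
and define
\[K_q=\rho[q^\sharp],\qquad K_{eq}=\rho[(\bar e+e(V))q^\sharp]+2q(V).\]
As $e^2=p_n$, this defines $K_c$ for every $c$. Let $\cG$ be obtained from the image of $\rho$ by adjoining exterior generators $\sigma_i$ for $4i>2n$, with $d\sigma_i=K_{\cL_i}$. We count $\sigma_i$ as having weight $4i-2n$ and one edge. Put $\overline\cG=\cG\otimes_S\RR$.

\begin{lemma}\label{lem:ev}
Suppose given a formal bundle with section $s$ over an $\RR$-algebra $\Lambda$, an isometry $H\otimes\Lambda\cong H_A$, and an $\RR$-algebra map $S\to\Lambda$ with $p_i(V)\mapsto s(p_i)$ and $e(V)\mapsto e_V$. Then there is an $S$-algebra map $\cG\to\Lambda$ which kills all boundaries and sends $K_c$ to $\kappa_c$.
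\end{lemma}
\begin{proof}
The data identify labels with elements of $A$. Send the generators $[x]$ to $\int x$, and all generators with an edge to zero. By Lemma \ref{lem:section} (iii), $\rho[x]\mapsto\int x$ for every $x$, so $K_c\mapsto\kappa_c$ by part (ii) of that lemma. It remains to consider boundaries of generators with one edge. For a graph with two vertices, neither is bare, and we apply part (i). For a loop we use $\bar e=\sum a_ia^i$, and for $\sigma_i$ we use (b).
\end{proof}

\subsection{Admissible graphs}
Call a graph \emph{admissible} if all its vertices have positive weight. Contraction and cutting preserve this property, so the admissible graphs and the $\sigma_i$ generate a differential subalgebra $\cF(H)\subset\overline\cG$.

The \emph{legs} at a vertex are its half-edges together with the factors of its label lying in $H$. A vertex of positive weight with $l$ legs satisfies $w(v)\geq\max(2,4l/3)$: weights are even, $w(v)>n$ if $l=2$, and $w(v)\geq4(l-2)$ if $l\geq3$. The degree of a graph is $\sum_v(w(v)-\frac12\val(v))$. So for a non-empty admissible graph every summand is positive, and
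\begin{equation}\label{eq:degree}
\deg\Gamma\geq\max\bigl(2,\ \tfrac12\,\mathrm{weight}(\Gamma),\ \tfrac43\,\#\{\text{factors from $H$ in the labels}\}\bigr).
\end{equation}
In particular $\cF(H)$ is a simply-connected Sullivan algebra of finite type.

\begin{lemma}\label{lem:admissible}
The inclusion $\cF(H)\to\overline\cG$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
In a generator of $\overline\cG$, a vertex of weight $\leq0$ is either bare and bivalent, or a leaf labelled by an element of $H$. So each graph is obtained from a unique admissible \emph{core} by replacing each edge by a path of length $j\geq1$, and each factor $a\in H$ of a label by a \emph{hair} of length $j\geq0$, that is, a path ending in a leaf labelled $a$. Filter by the number of edges of the core, counting the $\sigma_i$. The associated graded is a sum of coinvariants, for finite groups, of tensor products of complexes, with one factor for each path and each hair.

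On a path, cutting lowers the filtration, as does contraction when $j=1$. For $j\geq2$ the $j$ contractions have alternating signs. So length $j$ maps to length $j-1$ for odd $j\geq3$, and otherwise to zero. The homology is spanned by $j=1$.

On a hair, cutting the last edge cancels contracting it, and cutting another edge produces a small component with an edge. This leaves $j-1$ contractions. So length $j$ maps to length $j-1$ for even $j\geq2$, and otherwise to zero. The homology is spanned by $j=0$. Hence the inclusion is a quasi-isomorphism on the associated graded of an exhaustive filtration which is bounded below.
\end{proof}

\begin{lemma}\label{lem:acyclic}
In weights at most $g$, the cohomology of $\cF(H)$ is concentrated in the part with no edges.
\end{lemma}
\begin{proof}
Filter by the total number $l$ of legs, so $l\leq g$. The associated graded differential consists of cutting and of $\sigma_i\mapsto K_{\cL_i}$, and the $l$th graded piece is $(C_l\otimes M_l)_{\Sigma_l}$. Here $C_l$ is the tensor product of the exterior algebra on the $\sigma_i$ with the span of the collections of admissible vertices, labelled in $\Sym(P)$, whose legs are numbered $1,\ldots,l$. The complex $M_l$ is the sum, over partial matchings $\mu$ of $\{1,\ldots,l\}$, of the tensor product of copies of $H$ indexed by the unmatched points. Its differential is the signed sum over ways to replace a pair of $\mu$ by $\sum a_i\otimes a^i$.

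The complex $C_l$ is the Koszul complex of the elements $K_{\cL_i}$ acting on a free module over the polynomial ring on legless vertices. All coefficients of $\cL_i$ are non-zero \cite{BB}, and each $i>n/2$ is a sum of integers in $(n/4,n]$. So the $K_{\cL_i}$ are non-zero linear forms of distinct weights, and hence a regular sequence.

For $l\leq g$, Weyl's decomposition writes $H^{\otimes l}$ as a direct sum over partial matchings $\mu'$, where a summand has the copairing inserted at the pairs of $\mu'$ and a traceless tensor elsewhere. Apply this to each term of $M_l$ and group the summands according to $\mu\sqcup\mu'$. Each group is a space of traceless tensors, tensored with the augmented chain complex of the simplex whose vertices are the pairs of $\mu\sqcup\mu'$. This is acyclic unless $\mu\sqcup\mu'$ is empty. Thus both $C_l$ and $M_l$ have homology only in the part with no edges.
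\end{proof}

\section{Configuration space integrals}\label{sec:integrals}

The purpose of this section is to map $\cG$ to the differential forms on a classifying space.

\subsection{A vanishing lemma}
Let $\tau$ be the Mathai--Quillen Thom form \cite{MQ}, a rapidly decreasing closed $SO(2n)$-equivariant form on $V$. It has integral $1$, restricts to the Euler form at the origin, and is multiplicative under orthogonal direct sums. Pulling it back along $(t,x)\mapsto tx$ and integrating over $t\in[0,\infty)$ gives an equivariant $(2n-1)$-form $\psi$ on $V\setminus0$, pulled back from the unit sphere, with
\[\psi(-x)=\psi(x),\qquad d\psi=-e,\qquad\textstyle\int_{S(V)}\psi=1.\]
The Chern--Weil map, which commutes with fibre integration, turns $\psi$ into a form on the complement of the zero section of any oriented Euclidean vector bundle of rank $2n$ with metric connection.

\begin{lemma}\label{lem:vanishing}
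Let $\gamma$ be a graph without loops on a vertex set $F$ with $|F|\geq2$. Then
\[\int_{\Conf_F(V)/(V\rtimes\RR_{>0})}\ \prod_{\text{edges }uv}\psi(x_u-x_v)=0\]
unless $\gamma$ consists of two vertices joined by one edge.
\end{lemma}

Up to gauge equivalence this is a theorem of Khoroshkin and Willwacher \cite{KW}, but we need exact vanishing. The proof is an equivariant version of the Schwinger parameter argument of \cite{BG,BH}.

\begin{proof}
If $\gamma$ is disconnected then translating one component does not change the edge directions, so the integrand has no term of top degree. Suppose that $\gamma$ is connected with $l\geq2$ edges. Orient them, and let $\delta:\RR^F/\RR\to\RR^l$ be the coboundary map, which is injective. Up to sign, the integral is that of $\prod_{\varepsilon=uv}\tau(t_\varepsilon(x_u-x_v))$ over $(\RR_{>0}^l\times\Conf_F(V)/V)/\RR_{>0}$. It converges absolutely, as one sees by using the variables $t_\varepsilon|x_u-x_v|$ and the Fulton--MacPherson compactification.

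We integrate over $x$ first. Regard $t$ as a diagonal matrix and put $L_t=\operatorname{im}(t\delta)\subset\RR^l$. We are then integrating $\tau^{\times l}$ over the subspace $V\otimes L_t\subset V\otimes\RR^l$. The result is the pullback along $t\mapsto L_t$ of a form on the Grassmannian, with coefficients polynomial functions on $\mathfrak{so}(2n)$. This form is $O(l)$-invariant, because $\tau^{\times l}$ is the Mathai--Quillen form of $V\otimes\RR^l$ and $V$ has even dimension. By the first fundamental theorem, such a form is a polynomial in the forms $\tr\Omega^j$, where $\Omega$ is the curvature of the tautological bundle.

In the frame $t\delta$ of $L_t$, the Gram matrix is $Q=\delta^\top t^2\delta$ and the connection form is $Q^{-1}\delta^\top t\,dt\,\delta=\frac12\theta$, where $\theta=Q^{-1}dQ$. So $\Omega=-\frac14\theta^2$. As $\theta$ is a matrix of $1$-forms, $\tr\theta^{2j}=0$ for $j\geq1$. The pulled back form therefore has no term of positive degree, and its integral over the $(l-1)$-manifold $\RR^l_{>0}/\RR_{>0}$ is zero.
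\end{proof}

\subsection{Propagators}
Let $D\subset V$ be bounded, open and convex. Let $U$ be a connected sum of $V$ and $W_g$ formed inside $D$, and let $O\subset U$ be the open subset with $U\setminus O=V\setminus D$. Write $\Diff_0(O)$ for the identity component of the group of compactly supported diffeomorphisms of $O$.

We use two groups $G$ acting on $U$. In the \emph{disc case}, $G=\Diff_0(O)$. In the \emph{torus case}, $D$ is the unit ball and $G=\Diff_0(O)\rtimes T$, for an action of $T$ on $U$ which is standard near $U\setminus O$. To obtain this action, note that $T=T^{n/2}\times T^{n/2}$ acts on $S^n\times S^n$ with four fixed points, whose tangent representations are $V$ with each orientation occurring twice, and form equivariant connected sums.

A smooth principal $G$-bundle over a simplex $B$ has associated bundles $O_B\subset U_B$ and $D_B\subset V_B$. The fibrewise one-point compactification of $U_B$ is a $W_g$-bundle with a section at infinity, along which the vertical tangent bundle is $V_B$ with the opposite orientation. Let $C_F(U_B)$ be the fibrewise Fulton--MacPherson compactification \cite{AS} of the configurations indexed by $F$ which avoid this section. Its codimension one faces correspond to a subset of $F$ colliding or going to infinity. A \emph{datum} on the bundle consists of the following.
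\begin{enumerate}[(1)]
\item A connection on the associated $T$-bundle, trivial in the disc case, and a metric and metric connection on the vertical tangent bundle $T_\pi$ of $U_B$ which agree with those of $V_B$ outside a compact subset of $O_B$.
\item A smooth fibrewise map $f:U_B\to V_B$ with $f(O_B)\subset D_B$, which is the identity outside a compact subset of $O_B$.
\item Closed compactly supported $n$-forms on $O_B$, depending linearly on $a\in H$ and representing $a$ on each fibre. We also call them $a$.
\item A \emph{background}: a $(2n-1)$-form $\omega_V$ on $C_2(V_B)$, symmetric in the two points, with $d\omega_V=-e(V)$ and with the same pullback to each face as $\psi(x-y)$.
\item A \emph{propagator}: a symmetric $(2n-1)$-form $\omega$ on $C_2(U_B)$ which equals $(f\times f)^*\omega_V$ outside the preimage of a compact subset of $O_B\times_BO_B$, satisfies
\[d\omega=-e(V)-\textstyle\sum a_i\times a^i,\]
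and restricts on the face $S(T_\pi)$ to $\psi+\eta$ for a form $\eta$ on $U_B$.
\end{enumerate}
Using Chern--Weil forms, put $\bar p_i=p_i(T_\pi)-p_i(V)$ and $\bar e=e(T_\pi)-e(V)$. These forms and $\eta$ are compactly supported in $O_B$, and
\begin{equation}\label{eq:eta}
d\eta=\bar e-\textstyle\sum a_ia^i.
\end{equation}

We model $BG$ by the classifying simplicial set of the smooth singular complex of $G$, so that its simplices carry compatible smooth bundles. Let $X$ in the disc case, and $X_T$ in the torus case, be the simplicial set of simplices of $BG$ equipped with a datum. We write $\Omega^*(-)$ for the smooth forms on a simplicial set.

\begin{lemma}\label{lem:contractible}
The maps from $X$ and $X_T$ to the respective spaces $BG$ are trivial Kan fibrations. The same is true for the subset of $X$ on which $\omega_V$ is pulled back from a fixed background on $C_2(V)$.
\end{lemma}
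\begin{proof}
We must extend a datum from $\partial B$ to $B=\Delta^p$. Items (1) and (2) extend by convexity. For $p\geq 1$ the obstruction for (3) lies in $H_c^{n+1-p}(O)$. This group is zero for $p\geq2$, and for $p=1$ the obstruction is the difference of two equal classes. If (4) is not already prescribed, its obstruction lies in $H^{2n-p}(C_2(V),\partial)\cong H_{2n+p}(S^{2n-1})=0$.

Using a partition of unity, extend $\omega$ so that it satisfies all conditions except the formula for $d\omega$. The error $\zeta=d\omega+e(V)+\sum a_i\times a^i$ is a cocycle in the complex of forms which are compactly supported over $O_B\times_BO_B$, vanish over $\partial B$, and restrict on $S(T_\pi)$ to a pullback from $O_B$. Restricting to the diagonal and applying the five lemma shows that this complex is quasi-isomorphic to its subcomplex of forms on $O_B\times_BO_B$. So the obstruction lies in $H_c^{2n-p}(O\times O)$, which vanishes for $p>0$. For $p=0$ this group is $H\otimes H=H^{2n}(O\times O)$. By Stokes' theorem, $[\zeta]$ is then the difference between $\sum a_i\times a^i$ and the class of the diagonal, which is zero. Subtract a symmetrised primitive of $\zeta$ from $\omega$.
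\end{proof}

\subsection{The integration map}
To a graph $\Gamma$ with vertex set $F$ associate the form
\[\cI(\Gamma)=\int_{C_F(U_B)/B}\ \prod_{\text{edges }uv}\omega(x_u,x_v)\prod_{v\in F}\mathrm{label}_v(x_v),\]
where a loop at $v$ contributes $\eta(x_v)$. Together with the Chern--Weil map on $S$, this defines an algebra map $\cI:\widetilde\cG\to\Omega^*(X_T)$, and similarly in the disc case.

\begin{proposition}\label{prop:stokes}
We have $\cI\rho=\cI$, and $\cI$ commutes with $d$ on the image of $\rho$. The form $\cI(K_c)$ represents the class $\kappa_c$ of the compactified bundle.
\end{proposition}
\begin{proof}
A graph with a bare leaf has integral zero, because the integrand has degree less than $2n$ in that variable. A small graph has negative degree, unless it is $[ab]$, $[\bar e]$ or $[\bar p_{n/2}]$. These integrate to $\lambda(a,b)$, $2g$ and $0$, by \eqref{eq:eta} and stable parallelisability. So $\cI\rho=\cI$.

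Let $\Gamma$ have no bare leaf, and apply Stokes' theorem. Differentiating the integrand gives the terms of $\tilde d\Gamma$ coming from loops, cutting and deleting. On the face where $F'\subset F$ collides, each edge joining distinct points of $F'$ contributes $\psi+\eta$. Expand the product. By Lemma \ref{lem:vanishing} the only non-zero terms have $|F'|=2$ and exactly one factor $\psi$. These are the contraction terms, with any parallel edges becoming loops.

Consider the face where $F'$ goes to infinity. The integrand vanishes unless the vertices of $F'$ are bare and have no loops. An edge meeting $F'$ contributes $\psi(x_u-x_v)$, where all points outside $F'$ are placed at the origin. By Lemma \ref{lem:vanishing} for the vertex set $F'\sqcup\{0\}$, this face contributes only if $F'$ is a single bare leaf, which we excluded. Thus $d\cI(\Gamma)=\cI(\tilde d\Gamma)=\cI(\rho\tilde d\Gamma)$.

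Finally, extend the vertical tangent bundle of $U_B$ over infinity by $V_B$. The result is stably isomorphic to the vertical tangent bundle of the compactification, since $TS^V\oplus\RR\cong V\oplus\RR$. Using (a) for the classes $p_i$ with $4i\leq n$, it follows that $q^\sharp$ represents $q(T_\pi)$, and so $\cI(K_q)$ represents $\kappa_q$. For $K_{eq}$ use in addition \eqref{eq:eta} and Lemmas \ref{lem:realformal} and \ref{lem:section} (ii).
\end{proof}

By Lemma \ref{lem:realformal} the forms $\cI(K_{\cL_i})$ are exact. A choice of primitives $\cI(\sigma_i)$ on $X_T$ gives maps of differential graded algebras
\begin{equation}\label{eq:I}
\cI:\cG\longrightarrow\Omega^*(X_T),\qquad\cI:\overline\cG\longrightarrow\Omega^*(X).
\end{equation}

\section{Completeness of the relations}\label{sec:complete}

We shall deduce Theorems \ref{thm:main} and \ref{thm:pointed} from the following.

\begin{theorem}\label{thm:model}
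For every $g$ and $N$, the primitives $\cI(\sigma_i)$ can be chosen so that both maps \eqref{eq:I} are isomorphisms on cohomology in degrees at most $N$.
\end{theorem}

We first treat the disc case in large genus, and then descend.

\subsection{Large genus}
Let $\mathrm{Tor}(W_g,D^{2n})$ be the group of diffeomorphisms which fix a disc and act trivially on homology. Kupers and Randal-Williams prove the following (\cite[Theorem A]{KRW1} together with \cite{KRW2}). The space $B\mathrm{Tor}(W_g,D^{2n})$ is nilpotent. In a range of degrees tending to infinity with $g$, its cohomology is generated by the classes $\kappa(x)=\pi_!(x)$ of positive degree. Here $x$ is a polynomial in $e$, the $p_i$ with $n/4<i<n$, and the classes of $H$, lifted to the total space so as to vanish on the section. The relations in this range are linearity and
\begin{equation}\label{eq:KRW}
\kappa(xy)=\textstyle\sum\kappa(xa_i)\kappa(a^iy),\qquad\kappa(ex)=\sum\kappa(xa_ia^i),\qquad\kappa(\cL_i)=0.
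\end{equation}

\begin{proposition}\label{prop:stable}
For any $D$ and any choice of primitives on $X$, the map $\cI:\cF(H)\to\Omega^*(X)$ is an isomorphism on cohomology in a range of degrees tending to infinity with $g$.
\end{proposition}
\begin{proof}
The space $X$ is the universal cover of $B\mathrm{Tor}(W_g,D^{2n})$, whose fundamental group is finite because $n$ is even \cite{Kr}. By nilpotence the two spaces have the same real cohomology. By Lemma \ref{lem:acyclic} and \eqref{eq:degree}, in a range the cohomology of $\cF(H)$ is the polynomial ring on the admissible vertices $[x]$, modulo the boundaries of generators with one edge. The map $\cI$ sends $[x]$ to $\kappa(x)$, and these boundaries are the relations \eqref{eq:KRW}.
\end{proof}

\subsection{Connected sums}
Fix integers $k,w,g'\geq2$ and put $\bk=\{1,\ldots,k\}$. Write points of $V=\RR^2\times\RR^{2n-2}$ as $y=(y',y'')$, and put $\langle y\rangle=\sqrt{1+|y''|^2}$. Let $z_0=0,z_1,\ldots,z_k$ be the vertices of a convex polygon in $\RR^2\times0$, and let $\BB_j$ be the open unit ball about $z_j$. For $J\subset\bk$ let $D_J$ be the convex hull of $\BB_0$ and the $\BB_j$ with $j\in J$. Scale the polygon so that $\BB_j$ has distance greater than $2\cdot5^w$ from $D_J$ whenever $j\notin J$.

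We use a background adapted to this picture. Choose smooth functions $\alpha:V\to[0,1]$ and $\beta:\RR\to[0,1]$, where $\alpha$ has compact support and is $1$ within distance $3\cdot5^w$ of $D_\bk$, and $\beta$ is $0$ on $(-\infty,3]$ and $1$ on $[4,\infty)$. Put
\[h(y,x)=y-\alpha(y)\,\beta\bigl(|x-y|/\langle y\rangle\bigr)\cdot(0,y''),\qquad\omega_V(x,y)=\psi\bigl(h(x,y)-h(y,x)\bigr).\]
This is defined for $x\neq y$ because $|h(y,x)-y|\leq|x-y|/3$. It equals $\psi(x-y)$ near the diagonal and when both points are large. When $x\to\infty$ with $y$ bounded it equals $\psi(x-y+\alpha(y)(0,y''))$, which has the correct boundary value. So it is a background. Its useful property is:
\begin{enumerate}
\item[$(*)$] if $\alpha=1$ near $y$ and $|x-y|>4\langle y\rangle$, then near $(x,y)$ the form $\omega_V$ is pulled back along $(x,y)\mapsto(x,y',|x-y|)\in V\times\RR^3$.
\end{enumerate}

Let $U_J$ be the connected sum of $V$ with $W_g$ inside $\BB_0$ and with a copy of $W_{g'}$ inside $\BB_j$ for each $j\in J$. Let $O_J$, $H_J$ and $X_J$ be the objects of the disc case for $(U_J,D_J)$, where in $X_J$ the background is the one just defined. Thus $X_\emptyset\subset X$ is a weak equivalence.

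For each $j$ fix one datum, over a point and with this background, on the connected sum of $V$ with $W_{g'}$ in $\BB_j$, taking $D=\BB_j$. Call the corresponding open set $O^j$. For $j\notin J$ we define $X_J\to X_{J\cup j}$ by replacing $\BB_j$ with $O^j$ and inserting this datum. The new propagator is the old one on $O_J\times O_J$, the fixed one on $O^j\times O^j$, and $(f\times f)^*\omega_V$ elsewhere. These maps form a strictly commutative cube. Orthogonal projection $H_{J\cup j}\to H_J$ likewise gives a cube of differential graded algebra maps $\cF(H_{J\cup j})\to\cF(H_J)$.

\begin{lemma}\label{lem:additive}
Let $\Gamma\in\cF(H_{J\cup j})$ be an admissible graph of weight at most $w$. Then the restriction of $\cI(\Gamma)$ to $X_J$ is the integral of the image of $\Gamma$ in $\cF(H_J)$.
\end{lemma}
\begin{proof}
Write $y_v=f(x_v)$. The two integrands agree on configurations with no $y_v$ in $\BB_j$. We show that both vanish at every other configuration.

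Let $F''$ be the smallest set of vertices which contains all $v$ with $y_v\in\overline{D}_J$, and which contains $u$ whenever $|y_u-y_v|\leq4\langle y_v\rangle$ for some $v\in F''$. In this situation $\langle y_u\rangle\leq5\langle y_v\rangle$. Also $\langle y\rangle\leq2$ on $\overline D_J$, and there are at most $w$ vertices. Hence all $y_v$ with $v\in F''$ lie within $2\cdot5^w$ of $D_J$, and the complement $F'$ of $F''$ is non-empty. Let $b$ be the number of edges between $F'$ and $F''$.

Consider the product of the factors of the integrand which involve a vertex of $F'$. The points $x_u$ with $u\in F'$ lie where the bundle is trivial and the datum is constant along the base, and $(*)$ applies to the $b$ connecting edges. So this product is locally pulled back from a manifold of dimension $2n|F'|+3b$. Its degree is
\[2n|F'|+\sum_{u\in F'}\bigl(w(u)-\tfrac12\val(u)\bigr)+\frac{2n-1}2\,b.\]
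This is larger, since the sum is positive and $n\geq4$. So the product is zero.
\end{proof}

We also need primitives which work for the cube and for $X_T$ at once. For this we use torus-equivariant stabilisation, as in \cite{RWstab}.

\begin{lemma}\label{lem:primitives}
The forms $\cI(K_{\cL_i})$ on $X_T$ and $X_\bk$ glue to an exact form on the union $X_T\cup_{X_\emptyset}X_\bk$.
\end{lemma}
\begin{proof}
The form in question is the fibre integral of $\cL_i^\sharp-\cL_i(V)$, which depends only on item (1) of the datum. Over $X_\emptyset$ the inserted pieces $O^j$ are constant and contribute zero, as $4i>2n$. So the forms glue to a form $\ell_i$.

The manifold $C=U_\bk\setminus O_\emptyset$ is $(V\setminus\BB_0)\#W_{kg'}$. By equivariant connected sums, it has a $T$-action which is standard near its boundary and near infinity. Let $BT^\nabla\simeq BT$ be the simplicial set of $T$-bundles with connection. On the vertical tangent bundle of the associated $C$-bundle choose a metric and metric connection which are standard near the boundary and infinity, and are the given ones over the base point. Attach this bundle to the $O_\emptyset$-bundle over $X_T$. The result agrees over $X_\emptyset$ with the $U_\bk$-bundle over $X_\bk$.

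Compactifying gives a $W_{g+kg'}$-bundle over the union, which is simply-connected, so its class $\kappa_{\cL_i}$ vanishes. As in Proposition \ref{prop:stokes}, this class is represented by $\ell_i+\ell_i'$, where $\ell'_i$ is the pullback of the closed form on $BT^\nabla$ given by integration over $C$. On $X_T$ the form $\ell_i$ is exact, and $X_T\to BT^\nabla$ has a section up to homotopy. So the form on $BT^\nabla$ is exact, and hence so is $\ell_i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:model}}
Given $N$, we take $k$, then $w$, then $g'$ sufficiently large. Choose the forms $\cI(\sigma_i)$ on $X_T\cup_{X_\emptyset}X_\bk$ by Lemma \ref{lem:primitives}, and restrict them to the $X_J$. Let $\cF_J\subset\cF(H_J)$ be the subalgebra on the generators of weight at most $w$. It agrees with $\cF(H_J)$ in degrees up to $w/2$. Put
\[Z_J=\operatorname{Hom}_{\mathrm{cdga}}(\cF_J,\Omega^*(\Delta^\bullet)).\]
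By Lemma \ref{lem:additive}, $\cI$ gives a map of cubes $X_J\to Z_J$. The spaces $X_J$ are simply-connected and of finite type \cite{Ku}. So by Sullivan's theory $\cF_J\to\Omega^*(X_J)$ is a cohomology isomorphism in a large range if and only if $\pi_*(X_J)\otimes\RR\to\pi_*(Z_J)$ is an isomorphism in a large range. We study the square
\begin{equation}\label{eq:square}
\begin{array}{ccc}
X_\emptyset&\longrightarrow&\holim_{J\neq\emptyset}X_J\\
\downarrow&&\downarrow\\
Z_\emptyset&\longrightarrow&\holim_{J\neq\emptyset}Z_J
\end{array}
\end{equation}
on the groups $\pi_i$ for $2\leq i\leq N+3$, tensored with $\RR$ in the top row.

\emph{The top map.} Let $M_\emptyset\subset O_\emptyset$ be the complement of an open collar. For each $j$ attach to it, inside $O_{\{j\}}$, a union $Q_j$ of $2g'$ handles of index $n$ which carries the $j$th summand. Do this disjointly, so that $M_J=M_\emptyset\cup\bigcup_{j\in J}Q_j$ is the complement of an open collar in $O_J$. Then $\Omega^2X_J\simeq\Omega\Diff_\partial(M_J)$ naturally in $J$, and isotopy extension gives fibre sequences
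\[\Diff_\partial(M_J)\longrightarrow\Diff_\partial(M_\bk)\longrightarrow\Emb\bigl(\textstyle\coprod_{j\notin J}Q_j,M_\bk\bigr),\]
where embeddings are fixed on $Q_j\cap\partial M_\bk$. Relative to this part of its boundary, $Q_j$ has handle dimension $n$. The theorem of Goodwillie and Klein \cite[Theorem B]{GK} says that the cube of embedding spaces is $(3-2n+k(n-2))$-cartesian. The middle cube is constant, so the top map of \eqref{eq:square} is an isomorphism in our range when $k$ is large.

\emph{The bottom map.} The differential of $\cF_J$ has only linear and quadratic terms. So $\cF_J$ is the Chevalley--Eilenberg algebra of a finite-dimensional positively graded differential Lie algebra $\fg_J$, and $Z_J$ is the simplicial set of Maurer--Cartan elements of $\fg_J\otimes\Omega^*(\Delta^\bullet)$. The gauge group is contractible and acts transitively, and the stabiliser of $0$ is the set of cycles of degree zero. Hence $\Omega Z_J$ is naturally equivalent to the simplicial vector space associated with the chain complex $\fg_J$.

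The total homotopy fibre of the cube $\fg_J$ is the $k$-fold desuspension of its total cofibre $\fg_\bk/\sum_j\fg_{\bk\setminus j}$. This cofibre is dual to the span of the connected graphs whose labels involve all $k$ new summands of $H_\bk$, and these have degree at least $4k/3$ by \eqref{eq:degree}. So the total fibre has no homology below degree $k/3-1$, and the bottom map of \eqref{eq:square} is an isomorphism in our range when $k$ is large.

\emph{The right-hand map.} By Proposition \ref{prop:stable}, for $w$ and $g'$ large the map $\pi_i(X_J)\otimes\RR\to\pi_i(Z_J)$ is an isomorphism for $J\neq\emptyset$ and $2\leq i\leq N+k+3$. The homotopy limits are formed by $k-1$ iterated homotopy pullbacks, and for the $Z_J$ the resulting Mayer--Vietoris sequences are $\RR$-linear by the previous step. The five lemma shows that the right-hand map is an isomorphism in our range.

It follows that the left-hand map is too. With Lemma \ref{lem:admissible}, this shows that $\overline\cG\to\Omega^*(X)$ is a cohomology isomorphism in degrees at most $N+1$.

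\emph{The torus case.} We first check that $\cG$ has no cohomology in negative degrees. This holds for $\overline\cG$, and we restore the polynomial generators $x$ of $S$ one at a time. If the claim holds modulo $x$, then $x:H^{i-2}\to H^i$ is onto for $i<0$. Multiplication by $x$ preserves the number of edges, and for a fixed number of edges the degree is bounded below. So $H^i=0$ for $i<0$.

The mapping cone $\mathcal C$ of $\cG\to\Omega^*(X_T)$ is therefore a differential graded $S$-module whose cohomology is bounded below. As $\cG$ is free over $S$, the Eilenberg--Moore theorem for $X\to X_T\to BT$ identifies $\mathcal C\otimes^L_S\RR$ with the cone of $\overline\cG\to\Omega^*(X)$. The lowest non-zero cohomology group of $\mathcal C$ injects into the cohomology of $\mathcal C\otimes_S^L\RR$, so it lies in degree greater than $N$. \qed

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:pointed}]
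If $\Phi$ vanishes on all formal bundles, then it vanishes in $\Rtor(W_g)$ by Lemma \ref{lem:realformal}. Conversely, suppose that it vanishes in $\Rtor(W_g)$. Then it vanishes in $H^*(X_T)$. By Proposition \ref{prop:stokes} and Theorem \ref{thm:model}, the cocycle $\Phi(K_c)$ is a boundary in $\cG$.

Take a formal bundle over $\Lambda$. To check that $\Phi$ vanishes on it, we may make faithfully flat extensions of $\Lambda$. Tensor with $\RR$, and extend along $\Lambda\to A$ to obtain a section. Perfect symmetric forms of equal rank are \'etale-locally isometric, so after a further extension $H_A\cong H\otimes\Lambda$. Finally $S$ is free over $H^*(BSO(2n))$, so after one more extension we have all the data of Lemma \ref{lem:ev}. That lemma gives $\Phi(\kappa_c)=0$, proving (i).

For $(W_g,\star)$ we use the given section, and represent the further generators $p_i$ and $e$ by $p_i(V)$ and $-e(V)$. For $(W_g,D^{2n})$ we use $X$ and $\overline\cG$, and let $S\to\Lambda$ be the augmentation.

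In each case there is a universal formal bundle with a chosen basis, over a finitely generated $\QQ$-algebra of structure constants. By (i), the Torelli ring embeds in this algebra. By the Nullstellensatz, an element of it is nilpotent exactly when it vanishes at all complex points. Together with \cite[Proposition 5.2]{GGRW}, which covers all three variants, this gives (ii). As $Y_g$ is defined over $\QQ$, part (iii) follows from (ii) and Lemma \ref{lem:invariants}.
\end{proof}

\section{Addenda}\label{sec:addenda}

\subsection{Krull dimension}
By Theorem \ref{thm:main}, for $n\geq4$ the Krull dimension of $R^*(W_g)$ is the dimension of the set of values $(\kappa_c)$ taken by formal bundles over $\CC$. Such an algebra $A$ is a product of local factors, and the $\kappa_c$ are additive. On a factor of dimension one, $\int1=1/e$. On any other factor $e$ annihilates the non-zero maximal ideal, as nilpotent elements have trace zero, and so $e^2=0$.

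\begin{proof}[Proof of Corollary \ref{cor:krull}]
Let $A=\prod_{j=0}^g(\CC\times\CC)$, with $\int(x_j,y_j)_j=\sum(x_j-y_j)/e_j$ for arbitrary $e_j\in\CC^\times$. Let $p_i=(p_{ij},p_{ij})_j$, where $p_{ij}$ is independent of $j$ for $i\leq r$. Then $e=(e_j,-e_j)_j$, so every polynomial $q$ in $p_1,\ldots,p_n$ has integral zero and we have a formal bundle. The values
\[\kappa_{eq}=2\textstyle\sum_jq(p_{1j},\ldots,p_{n-1,j},e_j^2)\]
determine the $r+(m+1)(g+1)=n+(m+1)g$ parameters up to finite ambiguity. This gives the first lower bound.

For the asymptotic bound, let $\Pi=\CC[p_{r+1},\ldots,p_{n-1}]$, with augmentation ideal $\fm$, and set the other $p_i$ to zero. Let $t$ be maximal with $\binom{t+m}m\leq g$. The functionals $\phi$ on $\Pi/\fm^{2t+1}$ which kill all the $\cL_i$ form a vector space of dimension at least $\binom{2t+m}m-2tn-1$. As $m\geq2$, this number is $(2^m+o(1))g$. For $\phi\neq0$ let $A_\phi$ be the quotient of $\Pi$ by the radical of the form $\phi(xy)$. It is local, and $\phi(1)=0$, so it has $e^2=0$. The image of $\fm^{t+1}$ is isotropic, so $\dim A_\phi\leq2\binom{t+m}m\leq2g$. Bring the dimension up to $2g+2$ with a factor $\CC[x]/(x^l)$, $l\geq2$, on which the $p_i$ vanish and $\int$ is the coefficient of $x^{l-1}$. We get a formal bundle with $\kappa_q=\phi(q)$ for $q\in\Pi$, as required.

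For the upper bound, fix the $r$ scalars $p_1,\ldots,p_r$. We show that the contribution to $(\kappa_c)$ of a local factor of dimension $l$ depends on at most $2^ml$ parameters. If $l=1$ there are $m+1\leq2^m$ of them. If $l\geq2$, the contribution is determined by the functional $\phi(q)=\int q$ on $\Pi$ and by the point $z\in\CC^m$ given by the residues of the $p_i$, since $\int eq=l\,q(z)$. If $\phi=0$ this leaves $m$ parameters. Otherwise let $\fa$ be the largest ideal in $\ker\phi$. It determines $z$, and $\Pi/\fa$ is Gorenstein of dimension at most $l$. So the tangent space $\operatorname{Hom}_\Pi(\fa/\fa^2,\Pi/\fa)$ of the Hilbert scheme at $\fa$ has dimension $\dim\fa/\fa^2$, and the space of pairs $(\fa,\phi)$ has local dimension at most $\dim\Pi/\fa^2$. The initial ideal of $\fa^2$ contains the square of every monomial in the initial ideal of $\fa$. Hence $\dim\Pi/\fa^2\leq2^m\dim\Pi/\fa\leq2^ml$.
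\end{proof}

We do not know a closed formula for the Krull dimension when $n\geq4$.

\begin{proof}[Proof of Corollary \ref{cor:disc}]
In the first family above, set $p_1=\cdots=p_r=0$ and replace the factor $j=0$ by $\CC[x]/(x^2)$, with vanishing $p_i$ and with $\int$ the coefficient of $x$. This factor provides a framed section, and $(m+1)g$ parameters remain.

If $n\geq6$ then $j=r+1$ satisfies $2j<n$. Take $A=H^*(W_g;\CC)$, a class $a\in H^n(W_g;\CC)$ with $\int a^2=1$, and put $p_j=a$. Let $p_{2j}$ be the multiple of $a^2$ for which $\cL_{2j}=0$, the other $p_i$ being zero. This is a formal bundle with a framed section, and $\kappa_{p_j^2}=1$. Both claims now follow from Theorem \ref{thm:pointed}.
\end{proof}

\subsection{Dimension four}
Now let $n=2$. We do not know whether Theorem \ref{thm:main} holds here. Gauge theory provides further relations for some $4$-manifolds \cite{Ba}.

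\begin{proof}[Proof of Theorem \ref{thm:four}]
Subgroups of $O_{g,g}(\ZZ)$ have finite rational cohomological dimension, so the Serre filtration argument of \cite[Proposition 5.2]{GGRW} shows that the kernel of $R^*(W_g)\to\Rtor(W_g)$ consists of nilpotents. By Lemmas \ref{lem:realformal} and \ref{lem:invariants}, $(R^*(W_g)/\sqrt0)\otimes\CC$ is then a quotient of $\CC[Y_g]^{O_{2g+2}(\CC)}$. The latter ring is finitely generated, and every complex point of its spectrum comes from $Y_g$. Rescaling $p_1$ by $u$ and $\int$ by $u^{-1}$ shows that it is graded by the degrees of the $\kappa_c$, and it is connected.

Put $y=3p_1-10e$. For the upper bound it is enough to show that if a formal bundle over $\CC$ has $\kappa_{ey^j}=\tr(y^j)=0$ for $1\leq j\leq2g+2$, then all its $\kappa_c$ of positive degree vanish. The hypothesis says that $y$ is nilpotent. A factor of dimension one therefore has $p_1=10x^2$ and $e=3x^2$ for some $x\neq0$, and contributes
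\[t^2\coth(tx)\coth(3tx)\]
to the series $\sum_it^{2i}\int\cL_i=0$. On every other local factor $e$ and $p_1$ are nilpotent, and the contribution is a polynomial in $t$. If there are factors of dimension one, choose one with $|x|$ maximal. Its contribution has a pole at $t=\pi\sqrt{-1}/(3x)$. The only contributions with a pole there have parameter $\pm x$, and these are all equal, so the sum cannot vanish. Hence there are no such factors, $e^2=0$, and $p_1$ is nilpotent. It follows that $\kappa_{ep_1^j}=0$ for $j\geq1$. Also $\cL_j$ is a non-zero multiple of $p_1^j$, so $\kappa_{p_1^j}=0$.

For the lower bound, let $(a_j,b_j)$, $0\leq j\leq g$, be pairs of coprime odd integers, and let $S^4_j\subset\CC^2\oplus\RR$ carry the circle action with these weights. For each $j\geq1$ remove a tubular neighbourhood of a free orbit from $S^4_j$ and another from $S^4_0$, and glue the boundaries equivariantly. The complement of such a neighbourhood in $S^4$ is $D^2\times S^2$. So we have performed surgery on $g$ circles in $S^4_0$, and the result is a connected sum of $g$ $S^2$-bundles over $S^2$. As each $a_j+b_j$ is even, all the actions lift to the spin structures, which therefore match under the gluings. The result is thus $W_g$.

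The action has two fixed points for each $j$, with weights $(a_j,\pm b_j)$. For $q\in\QQ[p_1,p_2]$ the localisation formula gives, up to powers of the generator of $H^2(BS^1)$,
\[\kappa_q=0,\qquad\kappa_{eq}=2\textstyle\sum_jq(a_j^2+b_j^2,\ a_j^2b_j^2).\]
The allowed weights are Zariski dense, so these formulas define a ring homomorphism $R^*(W_g)\to\QQ[a_0,b_0,\ldots,a_g,b_g]$. Its image contains all power sums of the $a_j^2+b_j^2$ and of the $a_j^2b_j^2$, so the target is finite over it. Hence $\Kdim R^*(W_g)\geq2g+2$.
\end{proof}

\end{document}
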